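\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\spe}{\operatorname{Spec}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\RG}{R\Gamma}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\C}{\mathcal C}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\U}{\mathcal U}

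\begin{document}

\title{$T$-spectra and the Lefschetz Hyperplane Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poincar\'e duality holds for every oriented ring $T$-spectrum. We ask which
$T$-spectra satisfy its classical companion, the Lefschetz hyperplane theorem.
Over a perfect field of finite cohomological dimension, we prove that the
Lefschetz theorem, in any range of degrees that grows with the dimension,
implies \'etale hyperdescent. Over an algebraically closed field this classifies
the $\ell$-complete theories with a Lefschetz theorem: they all come from
topology, and the range is automatically the classical one. In particular,
\'etale cohomology with finite coefficients is characterized by the dimension
axiom and the Lefschetz theorem.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $M$ be a connective complex oriented ring spectrum and $X$ a smooth complex
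projective variety of dimension $n$. Two classical theorems describe the
$M$-homology of $X$. The first is Poincar\'e duality~\cite{Ad}. The second is the
Lefschetz hyperplane theorem: for an ample divisor $Y\subset X$ one has
$$
M_a(X,Y)=0\qquad\text{for } a<n .
$$
Duality turns this into the vanishing of the cohomology of the affine variety
$X-Y$ above degree $n$. Both statements also appear among the axioms of a Weil
cohomology theory in~\cite{Kl}.

Now fix a perfect field $k$. A $T$-spectrum $E$ over $k$ defines bigraded
theories $E^{*,*}$ and $E_{*,*}$ on smooth varieties over $k$ and over its
extensions. Panin and Yagunov~\cite{PY} showed that the first theorem carries
over to this setting without loss: it holds for every oriented ring
$T$-spectrum. The subject of the present paper is the second theorem. We do not
prescribe its range. We ask only that, in each given degree, the homology of the
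pair $(X,Y)$ vanish once $\dim X$ is large enough. Section~1 gives three precise
versions of this requirement: one for homology and smooth ample divisors, one
for affine varieties, and one for cohomology. We call $E$ \emph{Lefschetz} if it
satisfies at least one of them. No orientation, product or K\"unneth formula is
assumed.

Our main result (Theorem~\ref{main}) is that, for $k$ of finite cohomological
dimension,
\begin{center}
\emph{every Lefschetz $T$-spectrum satisfies \'etale hyperdescent.}
\end{center}
Thus a vanishing statement about varieties of large dimension forces descent on
varieties of all dimensions. For algebraically closed $k$, the rigidity theorem
of Bachmann~\cite{Ba} then gives a classification (Theorem~\ref{class}). Over
$\mathbb C$ it says that for a Lefschetz $T$-spectrum $E$ and a prime $\ell$
there is an ordinary spectrum $M$ such that
$$
(E^\wedge_\ell)^{a,b}(X)\cong M^a(X(\mathbb C))
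$$
for all smooth $X$ and all $a,b$. An orientation of $E$ becomes a complex
orientation of $M$. So, after completion, the only theories of~\cite{PY} with a
Lefschetz theorem are the topological theories of Adams.

Let us mention two consequences. The first is a uniqueness theorem of
Eilenberg--Steenrod type, valid over algebraically closed fields of every
characteristic. A Lefschetz ring $T$-spectrum whose weight zero cohomology of the
point is $\Z/m$, placed in degree zero, represents \'etale cohomology with
coefficients in $\Z/m$ (Corollary~\ref{unique}). The second is that a connective
$T$-spectrum can be Lefschetz only if it is rational (Corollary~\ref{fail}). This
applies to the sphere, to motivic cohomology and to algebraic cobordism, and it
continues to exclude them after localization at any prime.

The closest earlier results obtain descent from other hypotheses.
Thomason~\cite{Th} proved it for $K$-theory with the Bott element inverted.
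Levine~\cite{Le}, Elmanto--Levine--Spitzweck--{\O}stv{\ae}r~\cite{ELSO} and
Bachmann--Elmanto--{\O}stv{\ae}r~\cite{BEO} extended this to motivic cohomology,
to cobordism and to general $T$-spectra. Aoki~\cite{Ao} derives Galois descent,
in a categorical setting, from axioms on Kummer and Artin--Schreier covers.
Theories already known to have descent are described by the rigidity theorems
of~\cite{SV,Ba} and, at the characteristic, are restricted by the argument
of~\cite{AC}. A Lefschetz theorem for torsion motivic cohomology was considered
by Bondarko~\cite{Bo1}. Our proof of descent uses neither Bott elements nor the
norm residue theorem.

The idea is as follows. Let $L/K$ be a finite separable extension and let
$D\subset\P^1_K$ be a point with residue field $L$. The reduced \v Cech
construction of Voevodsky~\cite{Vo} produces a theory that measures the failure
of descent along $L/K$ and vanishes on varieties over $L$. This theory cannot
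distinguish the affine variety $(\P^1-D)^n$ from the projective variety
$(\P^1)^n$. The former has no cohomology near degree $2n$, while the latter has a
top cell there, so the theory is zero. Poincar\'e duality and a degeneration, in
the spirit of Koll\'ar~\cite{Ko}, allow us to run this argument with smooth ample
divisors only. To pass from finite extensions to hypercovers we adapt the
nilpotence method of Thomason and Clausen--Mathew~\cite{CM}.

The results have two limits. They give no information on rational theories, and
hence none on the Lefschetz conjectures for rational Chow groups. Also, our
cohomological condition involves divisors with normal crossings; we do not know
whether smooth divisors suffice there, as they do in homology.

Section~1 introduces the Lefschetz conditions. In Section~2 we state the Descent
Theorem, draw its consequences, and deduce it from two statements about fields.
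These are proved in Sections~3 and~4. Appendix~A lists the standard facts that
we use, and Appendix~B shows that two of the hypotheses cannot be dropped.

\medskip
\noindent{\bf Notation.} We work in the stable motivic $\infty$-categories
$\SH(S)$. All limits and colimits of spaces and spectra are homotopy limits and
colimits.
\begin{itemize}
\item $k$ is a perfect field of characteristic $p\ge0$, and $\cd$ denotes Galois
cohomological dimension;
\item a variety is a separated scheme of finite type over a field;
\item a \emph{function field} is a finitely generated extension $K/k$, and $d(K)$
is its transcendence degree;
\item $E_S$ is the pull-back of a $T$-spectrum $E$ to a scheme $S$, and
$E^\wedge_\ell=\lim_r E/\ell^r$;
\item $\Th_X(v)$ is the Thom spectrum of a virtual vector bundle $v$ on $X$, and
$T_X$ is the tangent bundle;
\item the symbol $\Sigma^\infty_T$ is omitted;
\item an ordinary spectrum $M$ is bounded below (resp.\ above) if $\pi_iM=0$ for
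$i\ll0$ (resp.\ $i\gg0$).
\end{itemize}

\section{Some Lefschetz conditions in (co)homology}

Let $E\in\SH(k)$ and let $K$ be a function field. For $P\in\SH(K)$ set
$$
E^{a,b}(P)=[P,\Sigma^{a,b}E_K],\qquad E_{a,b}(P)=[S^{a,b},E_K\wedge P].
$$
We use the same notation for $T$-spectra defined only over $K$. The mapping
spectrum from $P$ to $\Sigma^{0,b}E_K$ is denoted by $\RG(P,E(b))$, so that its
group $\pi_{-a}$ is $E^{a,b}(P)$. For a smooth $K$-variety $X$ we write $X$ in
place of $P=X_+$, and we write $K$ in place of $\spe K$.

A \emph{normal crossing divisor} in $X$ is a sum $Y=Y_1+\dots+Y_r$ of smooth
divisors all of whose intersections are smooth over $K$ and of the expected
codimension. We let $X/Y$ be the total cofibre of the cube formed by $X$ and these
intersections. For smooth $Y$ it is the usual quotient. The (co)homology of the
pair $(X,Y)$ is that of $X/Y$.

\begin{de}\label{def}
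The $T$-spectrum $E$ is {\bf Lefschetz} if it satisfies at least one of the
following conditions.
\begin{itemize}
\item[\bf L.1] For all integers $i,d$ there is $N$ such that
$$E_{a,b}(X,Y)=0\qquad\text{for all } a\le i\text{ and all } b,$$
whenever $d(K)\le d$, the $K$-variety $X$ is smooth and projective of pure
dimension at least $N$, and $Y\subset X$ is a smooth ample divisor.
\item[\bf L.2] For all integers $i,j$ there is $N$ such that
$$E^{2n-a,\,n-j}(U)=0\qquad\text{for all } a\le i,$$
whenever $U$ is a smooth affine $k$-variety of pure dimension $n\ge N$.
\item[\bf L.3] For all integers $i,b,d$ there is $N$ such that
$$E^{a,b}(X,Y)=0\qquad\text{for all } a\le i,$$
whenever $K$ and $X$ are as in L.1 and $Y\subset X$ is an ample normal crossing
divisor.
\end{itemize}
\end{de}

Nothing is assumed about the growth of $N$. Note that L.2 concerns only varieties
over the ground field.

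\begin{rem}
Condition L.2 holds if there are real numbers $\lambda,\mu,c$ with
$\lambda+\mu<2$ such that
$$
E^{a,b}(U)=0\qquad\text{for } a>\lambda\dim U+\mu b+c
$$
for all smooth affine $U$. Artin's vanishing theorem corresponds to
$(\lambda,\mu)=(1,0)$. Motivic cohomology satisfies this bound with
$(\lambda,\mu)=(1,1)$ and with $(0,2)$, and it does not have \'etale descent. So
the threshold $\lambda+\mu=2$ is sharp.
\end{rem}

We say that $E$ satisfies \emph{\'etale hyperdescent} if the map
$$
\RG(X,E(b))\to\lim_{[r]\in\Delta}\RG(Z_r,E(b))
$$
is an equivalence for every $b$, every smooth $k$-variety $X$ and every \'etale
hypercover $Z_\bullet\to X$. By quasi-compactness it is enough to consider
hypercovers whose terms are varieties~\cite[Section~6]{DHI}, and we shall always
do so.

\section{The Descent Theorem}

\begin{theorem}[\bf Descent]\label{main}
Let $E$ be a $T$-spectrum over a perfect field $k$. Suppose either that
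$\cd k<\infty$ and $E$ satisfies {\rm L.1} or {\rm L.2}, or that $E$ satisfies
{\rm L.3}. Then $E$ satisfies \'etale hyperdescent. If $p>0$, then $p$ acts
invertibly on $E$.
\end{theorem}

Suppose that $k$ is algebraically closed and $\ell\ne p$ is a prime. Every
$\ell$-complete spectrum $M$ defines a $T$-spectrum $M_\et$, which represents, in
each weight, \'etale cohomology with coefficients in $M$
(Property~\ref{rigidity}).

\begin{theorem}[\bf Classification]\label{class}
Let $k$ be algebraically closed and let $\ell\neq p$ be a prime.
\begin{itemize}
\item[(a)] If $E$ is Lefschetz, then $E^\wedge_\ell\simeq M_\et$, where
$M=\RG(k,E(0))^\wedge_\ell$.
\item[(b)] For an $\ell$-complete $T$-spectrum $E$, conditions {\rm L.1} and
{\rm L.2} are equivalent. They hold exactly when $E\simeq M_\et$ with $M$ bounded
below. Condition {\rm L.3} holds exactly when $E\simeq M_\et$ with $M$ bounded
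above.
\item[(c)] In {\rm (b)} the range is the classical one. Namely, let $X,Y,U$ be as
in Definition~\ref{def}, with $X$ and $U$ of arbitrary dimension $n$. There is a
constant $c$, depending only on $M$, such that for $M$ bounded below
$$
E_{a,b}(X,Y)=0\ \text{ for } a<n-d(K)-c,\qquad E^{a,b}(U)=0\ \text{ for } a>n+c,
$$
and for $M$ bounded above $E^{a,b}(X,Y)=0$ for $a<n-c$.
\end{itemize}
\end{theorem}

\begin{proof}
Hyperdescent is preserved by cofibres and limits, hence by completion. So (a)
follows from Theorem~\ref{main} and Property~\ref{rigidity}. The necessity in (b)
follows from (a) and the bounds in Theorem~\ref{galois} below. The sufficiency
follows from (c).

To prove (c), write $E=\lim_r E/\ell^r$. Since $X/Y$ is dualizable, the Milnor
sequence reduces all three statements to $M/\ell^r$, at the cost of changing $c$
by an amount independent of $r$. So we may assume that $M$ is killed by a power
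of $\ell$.

Suppose that $\pi_iM=0$ for $i<0$. Let $V$ be a smooth affine $k$-variety of
dimension $m$ and $v$ a vector bundle of rank $e$ on $V$. The presheaf
$W\mapsto\RG(\Th_W(-v),E(b))$ on $V_\et$ is a hypersheaf, locally equivalent to
the constant one with value $\Sigma^{2e}M$. Its homotopy sheaves are torsion and
lie in degrees at least $2e$. Torsion sheaves on $V$ have no cohomology above
degree $m$, by Artin's theorem~\cite[XIV]{SGA4}. The Postnikov tower
converges~\cite[Proposition~2.10]{CM}, so the spectrum of global sections has no
homotopy below degree $2e-m$. For $v=0$ this is the claim about $U$. For the claim
about $E_{a,b}(X,Y)$, use Property~\ref{duality} and write $X-Y$, with its tangent
bundle, as a limit of such pairs $(V,v)$ with $e=n$ and $m=n+d(K)$.

Suppose that $\pi_iM=0$ for $i>0$. By continuity and the Mayer--Vietoris property
of \'etale cohomology for closed covers, $E^{*,b}(X,Y)$ is the relative \'etale
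cohomology of $(X,Y)$ with coefficients in $M$. Over a separable closure of $K$,
the relative cohomology with coefficients in each $\pi_iM$ vanishes below degree
$n$, by the classical Lefschetz theorem. The Postnikov and Hochschild--Serre
spectral sequences preserve this bound.
\end{proof}

\begin{cor}[\bf Uniqueness of \'etale cohomology]\label{unique}
Let $k$ be algebraically closed and let $A$ be a Lefschetz ring $T$-spectrum.
Suppose that $A^{a,0}(k)=0$ for $a\ne0$ and that the ring $\Lambda=A^{0,0}(k)$ is
killed by a positive integer. Then for smooth $k$-varieties $X$ there is a natural
isomorphism of graded rings
$$A^{*,0}(X)\cong H^*_\et(X,\Lambda),$$
and $A^{*,b}(X)\cong A^{*,0}(X)$ for every $b$.
\end{cor}

\begin{proof}
The unit of $A$ is killed by a positive integer, hence so is $A$. Therefore $A$ is
a finite product of its completions. The completion at $p$ is zero by
Theorem~\ref{main}. For $\ell\ne p$, Theorem~\ref{class} identifies
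$A^\wedge_\ell$ with $M_\et$, where $M$ is the Eilenberg--Mac\,Lane spectrum of the
$\ell$-primary factor of $\Lambda$. The equivalence in Property~\ref{rigidity} is
monoidal, and a multiplication on $M$ is determined up to homotopy by its effect
on $\pi_0$.
\end{proof}

In the same way, an $\ell$-complete Lefschetz ring $T$-spectrum with coefficient
ring $\Z_\ell$ represents $\ell$-adic cohomology.

\begin{cor}\label{fail}
Let $k$ be algebraically closed. Suppose that for some $c$ one has $E^{a,b}(k)=0$
whenever $a>b+c$. If $E$ is Lefschetz, then every prime acts invertibly on $E$.
\end{cor}

\begin{proof}
For $p$ this is part of Theorem~\ref{main}. For $\ell\ne p$ we have
$E/\ell\simeq(M/\ell)_\et$. Hence $\pi_{-a}(M/\ell)\cong(E/\ell)^{a,b}(k)$ for
every $b$, and the last group vanishes for $b\ll0$. So $M/\ell=0$ and $E/\ell=0$.
\end{proof}

The hypothesis of Corollary~\ref{fail} holds for every $T$-spectrum that is
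bounded below in the homotopy $t$-structure.

Theorem~\ref{main} rests on two statements about fields. Let $L$ be a nonzero
finite \'etale algebra over a function field $K$. Put
$\C_r=\spe L^{\otimes(r+1)}$, let $\C$ be the colimit of the \v Cech nerve
$\C_\bullet$, and define $\tC=\tC(L/K)$ by the cofibre sequence
\begin{equation}\label{cech}
\C_+\to S^0\to\tC .
\end{equation}

\begin{theorem}[\bf The Galois Theorem]\label{galois}
Let $k$ be any perfect field, and let $K$ and $L$ be as above.
\begin{itemize}
\item[(a)] If $E$ satisfies {\rm L.1} or {\rm L.2}, then
$(E_K\wedge\tC)^{*,*}(K)=0$. Moreover, for all $b,d$ there is $c$ such that
$E^{a,b}(K)=0$ whenever $a>c$ and $d(K)\le d$.
\item[(b)] If $E$ satisfies {\rm L.3}, then $E^{*,*}(\tC)=0$. Moreover, for all
$b,d$ there is $c$ such that $E^{a,b}(K)=0$ whenever $a<c$ and $d(K)\le d$.
\end{itemize}
\end{theorem}

For a Galois extension with group $G$, part (a) says that $\RG(K,E(b))$ is the
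spectrum of homotopy orbits of $G$ on $\RG(L,E(b))$. Part (b) says that it is the
spectrum of homotopy fixed points.

Next let $Z_\bullet\to S$ be an \'etale hypercover. Forget its degeneracies, and let
$Z^{(s)}$ be the $s$-skeleton of the realization of the resulting semisimplicial
object. Set
\begin{equation}\label{As}
Q_s=\operatorname{cofibre}\bigl(Z^{(s)}_+\to S_+\bigr)\in\SH(S).
\end{equation}
These objects are compact, commute with base change, and form a sequence
$Q_1\to Q_2\to\cdots$. Descent for $Z_\bullet$ means that $E_S$ has no cohomology
on the colimit of this sequence.

\begin{theorem}[\bf The Hypercover Theorem]\label{hyper}
Let $k$ and $E$ be as in Theorem~\ref{main}. For all integers $a,b,d$ and $s\ge1$
there is $s'>s$ with the following property. For every function field $K$ with
$d(K)\le d$ and every \'etale hypercover of $\spe K$, the map
$$E^{a,b}(Q_{s'})\to E^{a,b}(Q_s)$$
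is zero.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z_\bullet\to X$ be an \'etale hypercover of a smooth $k$-variety. Fix $a,b$ and
write $E^{a,b}(Q_s)=[Q_s,\Sigma^{a,b}E_X]$. Say that a class in this group has
\emph{codimension at least $q$} if it vanishes over the complement of a closed subset
of $X$ of codimension at least $q$. Given $s$ and $q$, choose $s'$ by
Theorem~\ref{hyper} for the bidegree $(a-2q,b-q)$ and $d=\dim X$. Let
$\iota\colon Q_s\to Q_{s'}$ be the natural map. We claim that $\iota^*$ sends classes
of codimension at least $q$ to classes of codimension at least $q+1$.

Let $\alpha\in E^{a,b}(Q_{s'})$ vanish outside a reduced closed subscheme $W$ of
codimension at least $q$. We are free to remove from $X$ a closed subset of
codimension at least $q+1$. As $k$ is perfect, we may therefore assume that $W$ is
smooth of pure codimension $q$ and has trivial normal bundle. By
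Property~\ref{gysin}, $\alpha$ is the Gysin image of a class
$\beta\in E^{a-2q,b-q}(Q_{s'}|_W)$. By the choice of $s'$, the class $\iota^*\beta$
vanishes at the generic points of $W$. By continuity it vanishes over a dense open
subset of $W$. This proves the claim.

Applying the claim $\dim X+1$ times shows that the tower $\{E^{a,b}(Q_s)\}_s$ is
pro-zero for all $a,b$. By the Milnor sequence, $E_X$ has no cohomology on the colimit
of the $Q_s$. This proves hyperdescent.

Now let $p>0$; we use the usual Artin--Schreier argument. Put $F=\RG(X,E(b))$. We must
show that $F/p=0$. The \v Cech nerve of the Artin--Schreier cover
$X\times\A^1\to X\times\A^1$ is levelwise $\A^1$-equivalent to $X\times B\Z/p$. So
descent says that the reduced $F$-cohomology of the space $B\Z/p$ vanishes. By
Theorem~\ref{galois} and Property~\ref{gysin}, the spectrum $F$ is bounded below under
L.1 or L.2, and bounded above under L.3.

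In the first case, smash $E$ with the ordinary spectrum $H\F_p$. This preserves L.1
and L.2, since $H\F_p$ is connective, and it replaces $F$ by $F\wedge H\F_p$. The
latter is a wedge of shifts of $H\F_p$ with no reduced cohomology on $B\Z/p$, so it is
zero. The Hurewicz theorem gives $F/p=0$. In the second case, suppose $F/p\neq0$ and
let $\pi$ be its highest nonzero homotopy group. It is killed by $p^2$, so
$H^1(B\Z/p,\pi)\ne0$. This is the lowest reduced $F/p$-cohomology group of $B\Z/p$,
which is a contradiction.
\end{proof}

It remains to prove Theorems~\ref{galois} and~\ref{hyper}.

\section{Proof of the Galois Theorem}

Fix $K$ and $L$ and put $\Phi=E_K\wedge\tC\in\SH(K)$. The formation of $\tC$ and
$\Phi$ commutes with extension of $K$. We first compare a certain affine variety with
its compactification, and then treat the conditions in the order L.2, L.1, L.3.

The semisimplicial skeleta of $\C$ exhibit $\tC$ as the colimit of a sequence with
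successive cofibres
\begin{equation}\label{cells}
S^0,\quad \Sigma\,\C_{0+},\quad \Sigma^2\C_{1+},\quad\dots,\quad
\Sigma^{r+1}\C_{r+},\quad\dots
\end{equation}
Each $\C_r$ is a finite disjoint union of spectra of finite separable extensions
of~$K$.

\begin{lemma}\label{basic}
{\rm (a)} If a $K$-variety $W$ admits a $K$-morphism to $\spe L$, then $\tC_W=0$ and
$\Phi_W=0$.

{\rm (b)} Let $P\in\SH(K)$ be compact. Suppose that $E^{a',b}(P_{K'})=0$ for all
$a'\ge a$ and all finite separable extensions $K'/K$. Then $\Phi^{a,b}(P)=0$.
\end{lemma}

\begin{proof}
(a) The cover $W_L\to W$ has a section, so its \v Cech nerve is contractible over~$W$.

(b) By duality in dimension zero (Property~\ref{duality}),
\begin{equation}\label{ambi}
[P,\Sigma^{a,b}E_K\wedge\Sigma^{m}\C_{r+}]=E^{a+m,b}(P\wedge\C_{r+}).
\end{equation}
This group vanishes for $m\ge0$. Now use~\eqref{cells} and the compactness of $P$.
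\end{proof}

By the primitive element theorem there is a closed point $D\subset\A^1_K\subset\P^1_K$
whose residue field is a factor of $L$. For $n\ge1$ put
\begin{equation}\label{XU}
X=(\P^1_K)^n,\qquad D_i=\mathrm{pr}_i^{-1}(D),\qquad
U=X-\bigcup_{i=1}^n D_i=(\P^1_K-D)^n .
\end{equation}
Then $D_1+\dots+D_n$ is an ample normal crossing divisor and $U$ is affine.

\begin{lemma}\label{same}
For every virtual vector bundle $v$ on $X$, the restriction map
$$\Phi^{*,*}(\Th_X(v))\to\Phi^{*,*}(\Th_U(v))$$
is an isomorphism.
\end{lemma}

\begin{proof}
Remove the divisors $D_i$ one at a time. At each step we remove a smooth closed
subvariety $W$ that maps to $D$, hence to $\spe L$. So $\Phi_W=0$, and the third term
of the Gysin sequence vanishes.
\end{proof}

\begin{prop}\label{affine}
Theorem~\ref{galois}{\rm (a)} holds if $E$ satisfies {\rm L.2}.
\end{prop}

\begin{proof}
Fix $a,b$ and put $d=d(K)$. For a finite extension $K'/K$, the scheme $U_{K'}$ is a
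limit of smooth affine $k$-varieties of pure dimension $n+d$. Apply L.2 with $i=2d-a$
and $j=d-b$. By continuity, for $n$ large enough,
$$
E^{a',b+n}(U_{K'})=0\qquad\text{for all } a'\ge a+2n\text{ and all such } K'.
$$
Lemmas~\ref{basic}(b) and~\ref{same} give
$$\Phi^{a+2n,b+n}(X)=\Phi^{a+2n,b+n}(U)=0.$$
The sphere $S^{2n,n}$ is a direct summand of $X_+$ in $\SH(K)$. Hence
$\Phi^{a,b}(K)=0$.

For the bound, note that $E^{a,b}(K)$ is a direct summand of
$E^{a+n,b+n}((\Gm)^n_K)$. Let $n$ be the number given by L.2 for $i=0$ and $j=d-b$.
Then the latter group vanishes for $a\ge n+2d$.
\end{proof}

Under L.1 we cannot use $U$ directly, because its boundary is singular. We shall
deform the boundary to a smooth divisor and return to $U$ by a residue map.

\begin{lemma}\label{residue}
Let $V$ be a smooth $K$-variety, $v$ a virtual vector bundle on $V$, and $F\in\SH(K)$.
Let $\U\subset V\times\A^1$ be open, with fibre $\U_0$ over $0$ and generic fibre
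$\U_\eta$ over $K(t)$. There is a homomorphism
$$
\partial\colon F^{a+1,b+1}(\Th_{\U_\eta}(v))\to F^{a,b}(\Th_{\U_0}(v))
$$
whose image contains the restrictions of all classes in $F^{a,b}(\Th_V(v))$.
\end{lemma}

\begin{proof}
For an open neighbourhood $B$ of $0$ in $\A^1$, the Gysin sequence of
$\U_0\subset\U_B$ has a boundary map
$$
\partial_B\colon F^{a+1,b+1}(\Th_{\U_{B-0}}(v))\to F^{a,b}(\Th_{\U_0}(v)).
$$
Here the normal bundle is trivialized by the coordinate $t$. These maps are compatible
with shrinking $B$ and $\U$. Their colimit over $B$ is $\partial$.

It is therefore enough to show that $\partial_B$ is surjective when
$\U=V\times\A^1$ and $B=\A^1$. By homotopy invariance, restriction from $V\times\A^1$
to $V\times\{1\}$ is bijective. So restriction from $V\times\A^1$ to $V\times\Gm$ is
injective in all bidegrees, and the boundary map is surjective.
\end{proof}

\begin{prop}\label{projective}
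Theorem~\ref{galois}{\rm (a)} holds if $E$ satisfies {\rm L.1}.
\end{prop}

\begin{proof}
Lemma~\ref{residue} with $V=\spe K$ shows that $\Phi^{*,*}(K)$ is a quotient of
$\Phi^{*,*}(K(t))$. So we may assume that $K$ is infinite.

Keep the notation~\eqref{XU}, and let $e$ be the degree of $D$. The divisor $\sum D_i$
is the zero scheme of a section $\sigma_0$ of the very ample line bundle
$\mathcal O(e,\dots,e)$. By Bertini's theorem this bundle also has a section
$\sigma_1$ whose zero scheme is a smooth divisor. Put
$$
\U=\{\sigma_0+t\sigma_1\neq0\}\subset X\times\A^1,\qquad
Y=\{\sigma_0+t\sigma_1=0\}\subset X_{K(t)} .
$$
Smoothness is an open condition in a pencil, so $Y$ is a smooth ample divisor. We have
$\U_0=U$ and $\U_\eta=X_{K(t)}-Y$.

Fix $a,b$. By duality and Lemma~\ref{same},
$$
\Phi_{a,b}(X)\cong\Phi^{-a,-b}(\Th_X(-T_X))\cong\Phi^{-a,-b}(\Th_U(-T_X)).
$$
Hence Lemma~\ref{residue} gives a surjection
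\begin{equation}\label{onto}
\Phi^{1-a,1-b}(\Th_{\U_\eta}(-T_X))\longrightarrow\Phi_{a,b}(X).
\end{equation}
For a finite separable extension $K'/K(t)$, Property~\ref{duality} gives
$$
E^{a',1-b}\bigl(\Th_{\U_\eta}(-T_X)_{K'}\bigr)\cong E_{-a',\,b-1}(X_{K'},Y_{K'}).
$$
Apply L.1 with $i=a-1$ and $d=d(K)+1$. For $n$ large enough, these groups vanish for
all $a'\ge1-a$ and all $K'$. By Lemma~\ref{basic}(b), applied over $K(t)$, the source
of~\eqref{onto} is zero. So $\Phi_{a,b}(X)=0$. Since $X$ has a rational point,
$\Phi^{-a,-b}(K)=\Phi_{a,b}(K)$ is a direct summand of this group and vanishes too.

For the bound, let $N\geq1$ be given by L.1 for $i=0$ and $d$. As
$\P^N/\P^{N-1}\simeq S^{2N,N}$, we obtain $E^{a,b}(K)=0$ whenever $a\ge2N$ and
$d(K)\le d$.
\end{proof}

\begin{prop}
Theorem~\ref{galois}{\rm (b)} holds.
\end{prop}

\begin{proof}
Let $Y=D_1+\dots+D_n$, with $X$ and $D_i$ as in~\eqref{XU}. Every intersection of one
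or more of the $D_i$ maps to $\spe L$. So Lemma~\ref{basic}(a) gives
$\tC\wedge X/Y\simeq\tC\wedge X_+$, and this object has $\tC$ as a direct summand.

Fix $i$ and $b$. By L.3, for $n$ large enough, the groups
$E^{a,b}(X_{K'},Y_{K'})$ vanish for all $a\le i$ and all finite $K'/K$.
By~\eqref{cells}, the spectrum $\RG(\tC\wedge X/Y,E(b))$ is the limit of a tower whose
successive fibres have no homotopy in degrees $\ge-i$. This property is preserved by
extensions and limits. Hence $E^{a,b}(\tC)=0$ for $a\le i$, and $i$ is arbitrary.

For the bound, replace $D$ by $\{0,\infty\}$, and let $n$ be the number given by L.3 for
$i=0$, $b$ and $d$. Now $X/Y\simeq(S^{1,0}\vee S^{2,1})^{\wedge n}$ has $S^{n,0}$ as a
direct summand. So $E^{a,b}(K)=0$ for $a\le-n$.
\end{proof}

This completes the proof of Theorem~\ref{galois}.

\section{Proof of the Hypercover Theorem}

Fix $a,b,d$, and let $c$ be the constant given by Theorem~\ref{galois} for $b$ and $d$.
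Let $K$ be a function field with $d(K)\le d$ and absolute Galois group $\Gamma$.

An \'etale hypercover of $\spe K$ is the same as a simplicial finite $\Gamma$-set whose
underlying simplicial set is a contractible Kan complex. Formula~\eqref{As} therefore
defines a finite pointed CW-complex with a cellular action of a finite quotient of
$\Gamma$. We denote it by $Q_s$ too, since the functor of Property~\ref{gspaces} takes
it to $Q_s\in\SH(K)$. It is the unreduced suspension of the $s$-skeleton of a
contractible complex. So for $s\ge1$,
\begin{equation}\label{conn}
Q_s\ \text{ is $s$-connected and has dimension at most } s+1 .
\end{equation}

For a finite group $G$, let $EG$ be the realization of the semisimplicial set
$[r]\mapsto G^{r+1}$, and let $E_tG$ be its $t$-skeleton. If $G$ is the Galois group of
$L/K$, then $EG$ corresponds to the object $\C$ of~\eqref{cech}.

The cohomological case is short.

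\begin{prop}
Theorem~\ref{hyper} holds if $E$ satisfies {\rm L.3}.
\end{prop}

\begin{proof}
Choose $s'>s$ with $a-s'-1<c$. We show that $E^{a,b}(Q_{s'})=0$. Choose a finite Galois
extension $L/K$ such that $\Gamma$ acts on $Q_{s'}$ through the Galois group of $L/K$.
Theorem~\ref{galois}(b), applied over the finite separable extensions of $K$, gives
$E^{*,*}(W_+\wedge\tC)=0$ for all finite \'etale $K$-schemes $W$. Hence
$E^{*,*}(Q_{s'}\wedge\tC)=0$, that is,
$$
\RG(Q_{s'},E(b))\simeq\lim_{[r]\in\Delta}\RG(Q_{s'}\wedge\C_{r+},E(b)).
$$
By~\eqref{conn}, each $Q_{s'}\wedge\C_{r+}$ is a finite wedge of copies of
$\Sigma^{s'+1}(\spe L)_+$. So every term of the limit has zero cohomology in degrees at
most $a$, and the same holds for the limit.
\end{proof}

In the homological case Theorem~\ref{galois} concerns homotopy orbits, and we need the
cohomological dimension to convert it into descent. The next lemma is a form of the
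nilpotence principle of~\cite{Th,CM}. Write $\varepsilon\colon(E_tG)_+\to S^0$ for the
projection.

\begin{lemma}\label{null}
Let $\Gamma$ be a profinite group with $\cd\Gamma\le\delta$. Let $\iota\colon Q\to Q'$ be
an equivariant map of finite pointed CW-complexes on which $\Gamma$ acts through a finite
quotient. Suppose that $\dim Q\le s+1$ and that $Q'$ is $(s+\delta+2)$-connected. Then for
every $t\geq0$ there is a finite quotient $G$ of $\Gamma$, through which both actions
factor, such that
$$\iota\wedge\varepsilon\colon Q\wedge(E_tG)_+\to Q'$$
is $G$-equivariantly null-homotopic.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the space of all pointed maps $Q\to Q'$, with the conjugation action.
It is $(\delta+1)$-connected, and in particular simply connected. The map $\iota$ and the
constant map are fixed points of $\mathcal M$. They define two constant equivariant maps
$EG\to\mathcal M$. We must find $G$ for which these are equivariantly homotopic on $E_tG$.

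We use induction on $t$. For $t=0$ it suffices that $\mathcal M$ is connected. Suppose
that a homotopy is given on $E_{t-1}G$. Since $G$ acts freely on $EG$, there is an
obstruction class in $H^t(G,\pi_t\mathcal M)$. If it vanishes, then the homotopy can be
modified on the $(t-1)$-cells and extended to $E_tG$.

The group $H^t(\Gamma,\pi_t\mathcal M)$ is zero for every $t\ge1$. For $t\le\delta+1$ the
coefficients vanish. For $t\ge\delta+2$ the reason is that the strict cohomological
dimension of $\Gamma$ is at most $\delta+1$~\cite[I.3.2]{Se}. So the obstruction class
vanishes after inflation to a larger finite quotient $G'$. Its inflation is the
obstruction class of the homotopy pulled back along $EG'\to EG$. Replacing $G$ by $G'$
completes the induction step.
\end{proof}

The group $G$ in Lemma~\ref{null} depends on $t$. It is therefore essential that the
number $t$ in the next lemma does not depend on $G$.

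\begin{lemma}\label{lift}
Suppose that $E$ satisfies {\rm L.1} or {\rm L.2}. Let $s'\ge1$ and
$t=\max(0,c+s'+1-a)$. Then for every finite quotient $G$ of $\Gamma$, every map
$Q_{s'}\to\Sigma^{a,b}E_K$ factors through
$$1\wedge\varepsilon\colon\Sigma^{a,b}E_K\wedge(E_tG)_+\to\Sigma^{a,b}E_K .$$
\end{lemma}

\begin{proof}
Let $L/K$ be the extension with group $G$. The object $Q_{s'}$ is a finite extension of
objects $\Sigma^qW_+$, where $W$ is finite \'etale over $K$ and $0\le q\le s'+1$.
Theorem~\ref{galois}(a), applied over the finite separable extensions of $K$, gives
$(E_K\wedge\tC)^{*,*}(Q_{s'})=0$. So our map lifts to $\Sigma^{a,b}E_K\wedge\C_+$.

The cofibre of $(E_tG)_+\to\C_+$ is filtered with successive cofibres $\Sigma^r\C_{r+}$,
where $r>t$. By~\eqref{ambi},
$$
[Q_{s'},\Sigma^{a,b}E_K\wedge\Sigma^r\C_{r+}]=E^{a+r,b}(Q_{s'}\wedge\C_{r+}).
$$
This group is zero, because $a+r-q>c$ for all $q\le s'+1$. Since $Q_{s'}$ is compact, the
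lift factors through $\Sigma^{a,b}E_K\wedge(E_tG)_+$.
\end{proof}

\begin{prop}
Theorem~\ref{hyper} holds if $\cd k<\infty$ and $E$ satisfies {\rm L.1} or {\rm L.2}.
\end{prop}

\begin{proof}
Put $\delta=\cd k+d+1$, so that $\cd K\le\delta$ by~\cite[II.2.2, II.4.2]{Se}. Take
$s'=s+\delta+2$; this number depends neither on $K$ nor on the hypercover. Let $t$ be as in
Lemma~\ref{lift}. By~\eqref{conn} we may apply Lemma~\ref{null} to
$\iota\colon Q_s\to Q_{s'}$ and this $t$. Let $G$ be the resulting group and put
$B=(E_tG)_+$. By Property~\ref{gspaces}, the map
$\iota\wedge\varepsilon\colon Q_s\wedge B\to Q_{s'}$ is zero in $\SH(K)$.

The object $B$ is a finite extension of suspensions of finite \'etale schemes, so it is
dualizable. Let $\varepsilon^\vee\colon S^0\to B^\vee$ be the dual of $\varepsilon$. The map
$$\iota\wedge\varepsilon^\vee\colon Q_s\to Q_{s'}\wedge B^\vee$$
is adjoint to $\iota\wedge\varepsilon$, and is therefore zero.

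Let $\alpha\in E^{a,b}(Q_{s'})$. By Lemma~\ref{lift}, $\alpha=(1\wedge\varepsilon)\circ\beta$
for some $\beta\colon Q_{s'}\to\Sigma^{a,b}E_K\wedge B$. Let
$\beta'\colon Q_{s'}\wedge B^\vee\to\Sigma^{a,b}E_K$ be adjoint to $\beta$. Then
$\alpha=\beta'\circ(1\wedge\varepsilon^\vee)$, and so
$$\iota^*\alpha=\beta'\circ(\iota\wedge\varepsilon^\vee)=0 .$$
\end{proof}

This completes the proof of Theorem~\ref{hyper}, and hence of Theorem~\ref{main}.

\appendix
\section{Some properties of $T$-spectra}

The first three properties belong to the formalism of the six operations; see~\cite{Ay}
and~\cite[Sections 2--3 and Appendix~C]{Ho}.

\begin{property}[\bf Continuity]
Let $S$ be a cofiltered limit of varieties $S_\alpha$ over a variety $S_0$, with affine
transition maps. For $F,P\in\SH(S_0)$ with $P$ compact, the group $[P_S,F_S]$ is the
colimit of the groups $[P_{S_\alpha},F_{S_\alpha}]$.
\end{property}

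\begin{property}[\bf Gysin sequence]\label{gysin}
Let $W\subset V$ be a closed embedding of smooth varieties over a field, with normal bundle
$\mathcal N$. Let $F$ be a $T$-spectrum over that field. For $P\in\SH(V)$ there is a long
exact sequence
$$
\cdots\to[P_W\wedge\Th_W(\mathcal N),F_W]\to[P,F_V]\to[P_{V-W},F_{V-W}]\to\cdots,
$$
natural in $P$ and compatible with restriction to open subsets of $V$. In particular, let
$V$ be smooth over the perfect field $k$. If $F^{a-2q,b-q}(k(x))=0$ for every $q$ and every
point $x\in V$ of codimension $q$, then $F^{a,b}(V)=0$.
\end{property}

\begin{property}[\bf Poincar\'e--Lefschetz duality]\label{duality}
Let $X$ be smooth and projective over a field $K$, let $Y\subset X$ be a smooth closed
subvariety, possibly empty, and put $U=X-Y$. Then $X/Y$ is dualizable in $\SH(K)$, with
dual $\Th_U(-T_X)$. Thus for every $F\in\SH(K)$,
$$F_{a,b}(X,Y)\cong F^{-a,-b}(\Th_U(-T_X)).$$
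In particular, $W_+$ is self-dual for $W$ finite \'etale over $K$.
\end{property}

Indeed, let $f$ be the structure morphism of $X$, and let $i$ and $j$ be the inclusions of
$Y$ and $U$. The objects $X_+$ and $Y_+$ are dualizable, with duals $f_*\mathbf 1$ and
$f_*i_*\mathbf 1$. By localization, the dual of $X/Y$ is
$f_*j_!\mathbf 1=(fj)_!\mathbf 1=\Th_U(-T_X)$. For an oriented ring $T$-spectrum the Thom
isomorphism removes the twist, and the case $Y=\emptyset$ is the duality
$F_{a,b}(X)\cong F^{2n-a,n-b}(X)$ of~\cite{PY}, where $n=\dim X$.

\begin{property}[\bf Galois correspondence]\label{gspaces}
Let $L/K$ be a finite Galois extension with group $G$. There is a symmetric monoidal,
colimit preserving functor from pointed $G$-spaces to $\SH(K)$ that takes $(G/H)_+$ to
$(\spe L^H)_+$.
\end{property}

By Elmendorf's theorem, $G$-spaces are presheaves on the orbit category, so the functor is
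obtained by extension along colimits. It is monoidal because the Galois correspondence
preserves finite products and disjoint unions.

\begin{property}[\bf Rigidity~\cite{Ba}]\label{rigidity}
Let $k$ be algebraically closed and $\ell\ne p$. The functor $E\mapsto\RG(k,E(0))$ is an
equivalence from $\ell$-complete $T$-spectra with \'etale hyperdescent to $\ell$-complete
spectra. It is symmetric monoidal for the localized smash products. Denote its inverse by
$M\mapsto M_\et$. Then $\Sigma^{0,1}M_\et\simeq M_\et$. On the small \'etale site of a smooth
variety, $\RG(-,M_\et(0))$ is the $\ell$-completed constant hypersheaf with value $M$.
\end{property}

For $k=\mathbb C$ one has $M_\et^{a,b}(X)\cong M^a(X(\mathbb C))$. To see this, apply the
right adjoint of Betti realization to $M$. The result is $\ell$-complete, satisfies \'etale
hyperdescent~\cite[Theorem~5.2]{DI}, and takes the value $M$ on the point.

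\section{Two examples}

\begin{ex}
\emph{The assumption $\cd k<\infty$ cannot be omitted from Theorem~\ref{main}.} Let
$k=\mathbb R$, let $H$ represent \'etale cohomology with coefficients in $\Z/2$, and let $\C$
be the \v Cech object of $\mathbb C/\mathbb R$. Put $E=H\wedge\C_+$. The skeletal filtration
of $\C$, formula~\eqref{ambi} and Artin's theorem give $E^{a,b}(U)=0$ for smooth affine $U$
and $a>\dim U$. So $E$ satisfies L.2. On the other hand,
$E^{a,0}(\mathbb R)=H_{-a}(B\Z/2,\Z/2)$ is nonzero for all $a<0$. Since
$E_{\mathbb C}\simeq H_{\mathbb C}$, descent along $\mathbb C/\mathbb R$ would force these
groups to vanish.
\end{ex}

\begin{ex}
\emph{In {\rm L.1} it is not enough to take $K=k$.} Let $k=\mathbb C$. There is an exact
weight complex functor from geometric motives to bounded complexes of Chow
motives~\cite{Bo2,So}. Compose it with the additive functor that takes a Chow motive to its
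singular cohomology in degree zero with coefficients in $\Z/\ell$. The composite is
represented by a motive, whose underlying $T$-spectrum $E$ is killed by $\ell$. For smooth
projective $X$ over $\mathbb C$ one has
$$
E_{2b,b}(X)=H_{2b}(X(\mathbb C),\Z/\ell),\qquad E_{a,b}(X)=0\ \text{ for } a\ne2b .
$$
So $E$ satisfies the Lefschetz theorem for smooth ample divisors over $\mathbb C$. But
$E^{0,0}(\mathbb C)\neq0$ and $E^{0,1}(\mathbb C)=0$. By Property~\ref{rigidity}, $E$ does not
satisfy \'etale hyperdescent.
\end{ex}

\end{document}
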